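\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repeated}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{R}
\newcommand{\tens}{\mathrm{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotic tensor rank of complete graph tensors:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christandl, Vrana and Zuiddam proved that the tensor of the complete graph on $k\geq4$ vertices has exponent per edge at most $0.772943$. We give a short, self-contained proof, with the better constant $\log_{24}9<0.6914$. It applies the separation lemma of OpenAI to one explicit tensor with 24 terms and border rank at most~9. It needs neither the hashing and entropy estimates of the original proof, nor the polynomial multiplication tensors and growth estimates behind the recent bounds of OpenAI, Khoruzhii and Zhou, nor the asymptotic spectrum.
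\end{abstract}

\section{Introduction}

Matrix multiplication is the best-known member of a family of tensors indexed by graphs. Given a graph $G$, place a $2\times2$ identity matrix on each edge and merge the indices that meet at a vertex into one tensor leg. The result is the graph tensor $\tens(G)$. The triangle gives the $2\times2$ matrix multiplication tensor. For the complete graph $K_k$ with $k\geq4$, Christandl, Vrana and Zuiddam~\cite{CVZ} bounded the tensor rank $\rank$ of large powers by
\begin{equation}\label{cvz}
\rank\bigl(\tens(K_k)^{\otimes N}\bigr)\leq 2^{c\binom k2N+o(N)},\qquad c=\log_7(9/2)\approx0.772943.
\end{equation}
In words, the exponent per edge is at most $c$. The purpose of this paper is to give a simple proof of~\eqref{cvz}.

Two routes to \eqref{cvz} are known. The original one extends the method of Coppersmith and Winograd~\cite{CW} to higher order. It uses average-free sets, random hashing, an entropy optimisation over collision patterns and an asymptotic sum inequality. Brand et al.~\cite{Brand} refined it to reach $0.772318$.

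The second route starts from OpenAI's bound $9/4$ on the matrix multiplication exponent~\cite{OAI}, which gives $3/4$ per edge. Zhou~\cite{Zhou} and Khoruzhii~\cite{Kho} extended this to $k/(2(k-1))$ per edge, which is optimal for even $k$. The argument of \cite{OAI,Zhou} has two parts. The first is a short \emph{separation lemma} for sums of tensors that are direct on two legs. The second is an analysis of the infinite family of polynomial multiplication tensors. There one derives a concavity inequality and a tripling inequality from two families of degenerations, combines them into a growth estimate as the degrees tend to infinity, and concludes by Strassen's spectral duality. The versions in \cite{Pass,DLSW} avoid the duality but keep the infinite family.

We show that, for \eqref{cvz}, the whole second part can be replaced by the inspection of one small tensor. The closest earlier argument is an introductory example in the expositions of Li~\cite{Li} and of Amanov, van den Berg and Zuiddam~\cite{ABZ}. They apply separation to Strassen's 3-tensor from~\cite{Str87} and obtain $\log_64\approx0.773706$ per edge, which narrowly misses \eqref{cvz}. We give Strassen's tensor a fourth leg. The resulting three blocks do not form a direct sum on any pair of legs, so separation does not apply to them. However, after we square the tensor and delete three of the nine blocks, it applies twice in succession.

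This degeneration and its use (Section~\ref{secproof}) are our contribution. The idea of looking for better block structure in a tensor square goes back to~\cite{CW}. The tools in Section~\ref{sectools} are known, and we prove them in full so that the reader sees the entire argument.

\subsection{Preliminaries}

A \emph{$k$-tensor} is an element of a product $V_1\otimes\cdots\otimes V_k$ of finite-dimensional complex vector spaces, its \emph{legs}. The product $\phi\otimes\psi$ of two $k$-tensors is taken leg by leg and is again a $k$-tensor. We write $[n]=\{1,\ldots,n\}$, denote standard basis vectors by $e_i$, and take logarithms to base 2 unless another base is shown.

\begin{definition}
The \emph{rank} $\rank(\phi)$ is the least number of simple tensors with sum $\phi$. The \emph{exponent} of a nonzero tensor is $\omega(\phi)=\lim_{N\to\infty}\frac1N\log\rank(\phi^{\otimes N})$.
\end{definition}

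Rank is submultiplicative. Hence the limit exists, and
\[
\omega(\phi)\leq\log\rank(\phi),\qquad \omega(\phi\otimes\psi)\leq\omega(\phi)+\omega(\psi),\qquad \omega(\phi^{\otimes n})=n\,\omega(\phi).
\]

\begin{definition}
A \emph{restriction} $\phi\geq\psi$ is given by linear maps $A_j$ with $(A_1\otimes\cdots\otimes A_k)\phi=\psi$. We write $\phi\cong\psi$ if there are restrictions both ways. A \emph{degeneration} $\phi\unrhd\psi$ is given by matrices $A_j$ of Laurent polynomials in $\eps$ with $(A_1\otimes\cdots\otimes A_k)\phi=\psi+\Oh(\eps)$.
\end{definition}

The next fact is standard and goes back to Bini~\cite{Bini}.

\begin{lemma}\label{mono}
If $\phi\unrhd\psi\neq0$, then $\omega(\phi)\geq\omega(\psi)$.
\end{lemma}
\begin{proof}
Let all exponents of $\eps$ in the $A_j$ lie between $-h$ and $h$. The tensor $\psi^{\otimes N}$ is the constant coefficient of $(A_1^{\otimes N}\otimes\cdots\otimes A_k^{\otimes N})\phi^{\otimes N}$. Expanding each $A_j^{\otimes N}$ in powers of $\eps$ gives $\rank(\psi^{\otimes N})\leq(2hN+1)^k\rank(\phi^{\otimes N})$.
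\end{proof}

\begin{definition}
The \emph{unit tensor} is $\tens_r=\sum_{i\in[r]}e_i\otimes\cdots\otimes e_i$. The \emph{edge tensor} $E_{ab}(n)$ is $\sum_{i\in[n]}e_i\otimes e_i$ on legs $a$ and $b$, with all other legs one-dimensional. A \emph{weighted graph tensor} is a product $\bigotimes_{a<b}E_{ab}(n_{ab})$, and its \emph{volume} is $\prod_{a<b}n_{ab}$. The tensor of $K_k$ and its \emph{exponent per edge} are
\[
\tens(K_k)=\bigotimes_{1\leq a<b\leq k}E_{ab}(2),\qquad \tau(\tens(K_k))=\omega(\tens(K_k))\Big/\binom k2.
\]
\end{definition}

Note that $E_{ab}(m)\otimes E_{ab}(n)\cong E_{ab}(mn)$, and that $\tens_r\otimes\phi$ is the direct sum of $r$ copies of $\phi$.

\subsection{Our results}

\begin{theorem}\label{main}
For every $k\geq4$ we have $\tau(\tens(K_k))\leq\log_{24}9<0.6914$.
\end{theorem}

This implies \eqref{cvz}. The constant is weaker than that of \cite{Zhou,Kho}; what we gain is the simplicity of the proof.

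In \cite[Theorem~1.2.2]{CVZ} the main result is also stated in a parametrised form, which we recover for all $k$. Let $D_k\in(\CC^2)^{\otimes k}$ be the sum of the basis tensors having $e_1$ on exactly two legs and $e_2$ on the others. Its \emph{monomial subexponent} is $d_k=\lim_{N\to\infty}\frac1N\log r_N$, where $r_N$ is the largest $r$ such that $D_k^{\otimes N}\unrhd\tens_r$ by matrices with at most one nonzero entry in each row and column.

\begin{corollary}\label{param}
For all $k\geq2$ and $q\geq2$ we have $\tau(\tens(K_k))\leq\log_q\bigl((q+2)/2^{d_k}\bigr)$.
\end{corollary}

To pass from this form to \eqref{cvz}, the authors of \cite{CVZ} prove a second theorem, a lower bound on the monomial subexponent of tight tensors. We neither need nor reprove that theorem.

\subsection{Outline}
Section~\ref{sectools} treats symmetrisation and separation. Section~\ref{secproof} constructs the tensor with 24 terms and proves Theorem~\ref{main}. Section~\ref{seccor} deduces Corollary~\ref{param}.

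\section{Upper bound on the exponent per edge}

\subsection{Preliminaries}\label{sectools}

By the usual symmetrisation (compare \cite[Section~2.1]{CVZ}), it is enough to find one weighted graph tensor with large volume and small exponent.

\begin{lemma}\label{symm}
Let $\gamma$ be a weighted graph tensor with at most $k$ legs and volume $v\geq2$. Then $\tau(\tens(K_k))\leq\omega(\gamma)/\log v$.
\end{lemma}
\begin{proof}
Add one-dimensional legs until $\gamma$ has $k$ legs. Let $\Gamma$ be the product of the $k!$ tensors obtained by permuting the legs of $\gamma$. Every edge of $\Gamma$ has dimension $v^{p}$, where $p=k!/\binom k2$. Thus $\Gamma^{\otimes N}\geq\tens(K_k)^{\otimes\lfloor Np\log v\rfloor}$ for all $N$, and so $(p\log v)\,\omega(\tens(K_k))\leq\omega(\Gamma)\leq k!\,\omega(\gamma)$.
\end{proof}

\begin{definition}
Let $a\neq b$. A sum $\phi=\phi_1+\cdots+\phi_m$ of nonzero tensors in $V_1\otimes\cdots\otimes V_k$ is \emph{direct on legs $a,b$} if there are decompositions $V_a=\bigoplus_sV_{a,s}$ and $V_b=\bigoplus_sV_{b,s}$ such that $\phi_s$ uses only $V_{a,s}$ on leg $a$ and only $V_{b,s}$ on leg $b$. We call the $\phi_s$ \emph{blocks}.
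\end{definition}

The following separation lemma turns the block index into a new edge. It is due to OpenAI (\cite[Lemma~3.3]{OAI0} and \cite[Proposition~3.1]{OAI}) and was extended to $k$ legs in~\cite{Zhou}. The formulation with isomorphic blocks follows \cite[Theorem~2.1]{Li}. In the proof, legs $a$ and $b$ know the block index, each other leg guesses it, and a degeneration removes the wrong guesses.

\begin{lemma}\label{sep}
Let $k\geq3$. Suppose the $k$-tensor $\phi=\phi_1+\cdots+\phi_m$ is direct on legs $a,b$, and $\phi_s\cong\psi$ for all $s$. Then
\[
\omega\bigl(E_{ab}(m)\otimes\psi\bigr)\leq\omega(\phi)+\log k.
\]
\end{lemma}
\begin{proof}
We may take $(a,b)=(1,2)$. Choose maps with $(A_{1,s}\otimes\cdots\otimes A_{k,s})\phi_s=\psi$, where $A_{1,s}$ and $A_{2,s}$ vanish on $V_{1,s'}$ and $V_{2,s'}$ for $s'\neq s$. Apply $\sum_{s,u\in[m]}e_{s,u}\otimes A_{j,s}$ to the legs $j=1,2$ of $\phi$, and $\sum_{s\in[m]}e_s\otimes A_{j,s}$ to the legs $j\geq3$. Terms with different $s$ on the first two legs vanish, so we obtain
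\[
\Phi=\sum_{s,u,v,g_3,\ldots,g_k\in[m]}(e_{s,u}\otimes e_{s,v}\otimes e_{g_3}\otimes\cdots\otimes e_{g_k})\otimes\psi_{s,g},
\]
where $\psi_{s,g}=(A_{1,s}\otimes A_{2,s}\otimes A_{3,g_3}\otimes\cdots\otimes A_{k,g_k})\phi_s$. If all $g_j$ equal $s$, then $\psi_{s,g}=\psi$. To each term of $\Phi$ attach the integers
\[
L=v-u+\sum_{j=3}^k(g_j-s),\qquad Q=2sv-2su+\sum_{j=3}^k(g_j^2-s^2).
\]
Each is a sum of a function of $(s,u)$, a function of $(s,v)$ and functions of the individual $g_j$. We can therefore multiply the terms by $\lambda^L$, or by $\lambda^Q$, using diagonal maps on the legs, for any nonzero $\lambda$.

First multiply the terms by $\zeta^L$ and average over all $km$-th roots of unity $\zeta$. Since $|L|<km$, exactly the terms with $L=0$ remain. The result is a sum of $km$ restrictions of $\phi$, and hence a restriction of $\tens_{km}\otimes\phi$. Next multiply the remaining terms by $\eps^Q$. For these terms
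\[
Q=Q-2sL=\sum_{j=3}^k(g_j-s)^2.
\]
So this is a degeneration, and it keeps exactly the terms with all $g_j=s$ and $u=v$. They sum to $\tens_m\otimes E_{12}(m)\otimes\psi$. With $\alpha=\tens_k\otimes\phi$ and $\beta=E_{12}(m)\otimes\psi$, we have shown that
\[
\tens_m\otimes\alpha\unrhd\tens_m\otimes\beta.
\]
The factor $\tens_m$ can be reused. Replacing $\alpha$ by $\beta$ one factor at a time and using Lemma~\ref{mono}, we get
\[
N\omega(\beta)\leq\omega(\tens_m\otimes\beta^{\otimes N})\leq\omega(\tens_m\otimes\alpha^{\otimes N})\leq\log m+N(\omega(\phi)+\log k).
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

Taking powers removes both the term $\log k$ and the assumption that the blocks are isomorphic. Write $\phi\succeq\psi$ if $\omega(\phi\otimes\chi)\geq\omega(\psi\otimes\chi)$ for every nonzero $\chi$. This relation is transitive and is preserved by tensoring both sides with a nonzero tensor, so two such inequalities may be multiplied.

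\begin{proposition}\label{blocks}
Let $k\geq3$. If the $k$-tensor $\phi=\phi_1+\cdots+\phi_m$ is direct on legs $a,b$, then
\[
\phi^{\otimes m}\succeq E_{ab}(m^m)\otimes\phi_1\otimes\cdots\otimes\phi_m.
\]
\end{proposition}
\begin{proof}
Fix $\chi\neq0$ and put $\psi=\phi_1\otimes\cdots\otimes\phi_m\otimes\chi$. The tensor $\phi^{\otimes mn}\otimes\chi^{\otimes n}$ is direct on legs $a,b$, with one block for each word in $[m]^{mn}$. Project onto the words in which every letter occurs $n$ times. Their blocks are all isomorphic to $\psi^{\otimes n}$. Their number $M$ is the largest of at most $C=(mn+1)^m$ multinomial coefficients with sum $m^{mn}$, so $m^{mn}\leq CM$. By Lemma~\ref{sep},
\begin{align*}
n\,\omega\bigl(E_{ab}(m^m)\otimes\psi\bigr)&\leq\omega\bigl(E_{ab}(M)\otimes\psi^{\otimes n}\bigr)+\log C\\
&\leq n\,\omega(\phi^{\otimes m}\otimes\chi)+\log k+\log C.
\end{align*}
Divide by $n$ and let $n\to\infty$.
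\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{secproof}

We denote basis vectors of legs $1,2,3,4$ by the letters $x,y,z,w$, and omit the tensor signs between them.

\begin{definition}
Let $\phi=\phi_1+\phi_2$, where
\begin{align*}
\phi_1&=\sum_{i,j\in[2]}(x_{ij}\,y_{00}\,z_{00}+x_{i0}\,y_{00}\,z_{0j}+x_{0j}\,y_{00}\,z_{i0})\,w_{ij},\\
\phi_2&=\sum_{i,j\in[2]}(x_{00}\,y_{ij}\,z_{00}+x_{00}\,y_{i0}\,z_{0j}+x_{00}\,y_{0j}\,z_{i0})\,w_{ij}.
\end{align*}
\end{definition}

\begin{lemma}\label{cheap}
$\omega(\phi)\leq\log9$.
\end{lemma}
\begin{proof}
Consider the four-leg version of Strassen's tensor,
\[
S=\sum_{i\in[2]}(x_iy_0z_0+x_0y_iz_0+x_0y_0z_i)\,w_i.
\]
As in \cite{Str87}, we have $\tens_3\unrhd S$, because
\begin{equation}\label{strassen}
\sum_{i\in[2]}(x_0+\eps x_i)(y_0+\eps y_i)(z_0+\eps z_i)\,w_i-x_0y_0z_0\sum_{i\in[2]}w_i=\eps S+\Oh(\eps^2).
\end{equation}
Writing $x_{ij}=x_i\otimes x_j$, and likewise on the other legs, we expand
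\[
S^{\otimes2}=\phi+\sum_{i,j\in[2]}(x_{i0}\,y_{0j}\,z_{00}+x_{0j}\,y_{i0}\,z_{00}+x_{00}\,y_{00}\,z_{ij})\,w_{ij}.
\]
Set $z_{ij}=0$ for $i,j\in[2]$, and multiply all basis vectors of legs 1 and 2, except $x_{00}$ and $y_{00}$, by $\eps$. The result is $\eps\phi+\Oh(\eps^2)$. Hence $S^{\otimes2}\unrhd\phi$, and Lemma~\ref{mono} gives $\omega(\phi)\leq2\omega(S)\leq2\log3$.
\end{proof}

\begin{repeated}[Repeated]
For every $k\geq4$ we have $\tau(\tens(K_k))\leq\log_{24}9$.
\end{repeated}

\begin{proof}
The sum $\phi_1+\phi_2$ is direct on legs $1,2$. Indeed, on leg 1 the block $\phi_2$ uses only $x_{00}$, which $\phi_1$ avoids, and on leg 2 the block $\phi_1$ uses only $y_{00}$, which $\phi_2$ avoids. By Proposition~\ref{blocks},
\begin{equation}\label{outer}
\phi^{\otimes2}\succeq E_{12}(4)\otimes\phi_1\otimes\phi_2.
\end{equation}

In turn, $\phi_1$ is a sum of three blocks that is direct on legs $1,3$. The blocks use the disjoint sets $\{x_{ij}\},\{x_{i0}\},\{x_{0j}\}$ on leg 1 and the disjoint sets $\{z_{00}\},\{z_{0j}\},\{z_{i0}\}$ on leg 3, where $i,j\in[2]$. The first block is isomorphic to $E_{14}(4)$, and the other two to $E_{14}(2)\otimes E_{34}(2)$. The same holds for $\phi_2$ with legs 1 and 2 exchanged. By Proposition~\ref{blocks} again,
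\begin{equation}\label{inner}
\phi_a^{\otimes3}\succeq E_{a3}(27)\otimes E_{a4}(16)\otimes E_{34}(4)\qquad(a=1,2).
\end{equation}

Cubing \eqref{outer} and inserting \eqref{inner} gives $\phi^{\otimes6}\succeq\gamma$, where
\[
\gamma=E_{12}(64)\otimes E_{13}(27)\otimes E_{23}(27)\otimes E_{14}(16)\otimes E_{24}(16)\otimes E_{34}(16).
\]
This weighted graph tensor has volume $2^{18}3^6=24^6$, and $\omega(\gamma)\leq6\log9$ by Lemma~\ref{cheap}. Lemma~\ref{symm} now gives $\tau(\tens(K_k))\leq\log9/\log24$ for every $k\geq4$.
\end{proof}

\paragraph{Summary.} In $S^{\otimes2}$, leg 4 holds two indices $i,j$ and shares each of them with one of the legs $1,2,3$. This gives nine blocks of volume 4, of which we keep six:
\[
\begin{array}{c|ccc}
 & j\to1 & j\to2 & j\to3\\ \hline
i\to1 & \phi_1 & \text{deleted} & \phi_1\\
i\to2 & \text{deleted} & \phi_2 & \phi_2\\
i\to3 & \phi_1 & \phi_2 & \text{deleted}
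\end{array}
\]
Two legs can tell $\phi_1$ from $\phi_2$, and within each of these, two legs can tell the three blocks apart. Separation turns each of these choices into an edge. We thus obtain volume $2\cdot3\cdot4=24$ at cost $3^2=9$.

\subsection{Proof of Corollary~\ref{param}}\label{seccor}

\begin{proof}
Put $\tau=\tau(\tens(K_k))$. We must show that $2^{d_k}q^\tau\leq q+2$.

Let $k\geq4$. The legs of $D_k$ have dimension 2, so $d_k\leq1$. Theorem~\ref{main} gives $\tau<3/4$. By the inequality of arithmetic and geometric means,
\[
q+2=3\cdot\tfrac q3+2\geq4\,(2/27)^{1/4}q^{3/4}>2q^{3/4}.
\]

Let $k=3$. Here we use the example from \cite{Li,ABZ} mentioned in the introduction. Identity \eqref{strassen}, without the $z$-leg and with $i\in[3]$, shows that $\tens_4\unrhd\sum_{i\in[3]}(x_iy_0+x_0y_i)w_i$. This tensor is direct on legs $1,2$, with blocks $E_{13}(3)$ and $E_{23}(3)$. By Proposition~\ref{blocks}, the tensor $E_{12}(4)\otimes E_{13}(3)\otimes E_{23}(3)$ has exponent at most $\log16$. Lemma~\ref{symm} gives $\tau\leq\log_64<4/5$. Strassen~\cite{Str91} showed that the largest unit tensor to which $D_3^{\otimes N}$ degenerates has size $(3/2^{2/3})^{N+o(N)}$, so $2^{d_3}<1.89$. Finally,
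\[
q+2=4\cdot\tfrac q4+2\geq5\cdot2^{-7/5}q^{4/5}>1.89\,q^{4/5}.
\]

For $k=2$ the tensor $D_2$ is simple, so $d_2=0$, while $\tau=1$.
\end{proof}

\end{document}
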